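# A short proof that K-monotone weighted couples force ultrasymmetric Orlicz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a symmetric space on $[0,1]$ with non-trivial Boyd indices, and let $w$ be a weight that changes sufficiently fast. Astashkin, Maligranda and Tikhomirov proved that $X$ is an ultrasymmetric Orlicz space if it is $w$-decomposable, or if it has the Fatou property and $(X,X(w))$ is $K$-monotone. We give a short direct proof. It avoids Krivine's theorem, Tikhomirov's criterion for $K$-monotonicity, and the characterization of ultrasymmetric Orlicz spaces. It also removes the Fatou assumption.

## 1. The theorem

### Notation

We write $|A|$ for Lebesgue measure and $x^*$ for the decreasing rearrangement of $|x|$. A *symmetric space* is a non-zero Banach space $(X,\|\cdot\|)$ of real measurable functions on $[0,1]$ such that $x\in X$ and $y^*\le x^*$ imply $y\in X$ and $\|y\|\le\|x\|$. Equalities of spaces are up to equivalence of norms. Constants in $\lesssim$ and $\approx$ depend only on $X$ and $w$.

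The fundamental function $\varphi(t)=\|\chi_{[0,t]}\|$ is quasi-concave: $\varphi(t)$ and $t/\varphi(t)$ are non-decreasing. A quasi-concave function is within a factor $2$ of its least concave majorant. The Lorentz space $\Lambda=\Lambda_\varphi$ and the Marcinkiewicz space $M=M_\varphi$ are the symmetric spaces with norms
$$
\|f\|_\Lambda\approx\int_0^\infty\varphi\big(|\{|f|>s\}|\big)\,ds,\qquad
\|f\|_M=\sup_{|A|>0}\frac{\varphi(|A|)}{|A|}\int_A|f|.
$$
The space $X$ is *ultrasymmetric* if it is an interpolation space between $\Lambda$ and $M$. For an increasing convex bijection $F$ of $[0,\infty)$, the *Orlicz space* $L_F$ consists of all $x$ with $\int F(c|x|)<\infty$ for some $c>0$.

Let $\sigma_rx(t)=x(t/r)\chi_{[0,1]}(t/r)$. The Boyd indices of $X$ are *non-trivial* exactly when, for some $\varepsilon\in(0,\frac12]$,
$$
\|\sigma_r\|_{X\to X}\lesssim\max(r^{\varepsilon},r^{1-\varepsilon})\qquad(r>0).
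$$
See [KPS] for this background.

For a weight $w$ (measurable, positive and finite a.e.), the space $X(w)$ has norm $\|xw\|$. Put
$$
K(t,x)=\inf\{\|x_0\|+t\|x_1w\|:x=x_0+x_1\}.
$$
The couple $(X,X(w))$ is *$K$-monotone* if each of its interpolation spaces $Z$ has the following property: $x\in Z$ and $K(\cdot,y)\le K(\cdot,x)$ imply $y\in Z$ and $\|y\|_Z\le C_Z\|x\|_Z$. Take for $Z$ the orbit of $x\ne0$ under the operators bounded on the couple. This gives the only consequence we use:
$$
K(\cdot,y)\le CK(\cdot,x)\ \Longrightarrow\ y=Tx\ \text{ for some linear $T$ bounded on $X$ and on $X(w)$.}\tag{1}
$$

The space $X$ is *$w$-decomposable* if $\|\sum x_i\|\approx\|\sum y_i\|$ for all finite families in $X$ with $\|x_i\|=\|y_i\|$ and
$$
\inf w(\operatorname{supp}x_i\cup\operatorname{supp}y_i)\ge2\sup w(\operatorname{supp}x_{i+1}\cup\operatorname{supp}y_{i+1}).
$$

Finally, let $\Omega_k=\{2^k\le w<2^{k+1}\}$ for $k\in\mathbb Z$, and let $w_1\ge w_2\ge\cdots$ be the non-increasing rearrangement of the numbers $|\Omega_k|$.

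> **Theorem.** Let $X$ be a symmetric space on $[0,1]$. Let $w$ be a weight with $w_k\ge c\,2^{-k}$ for some $c>0$ and all large $k$. Suppose that $X$ is $w$-decomposable or that $(X,X(w))$ is $K$-monotone.
>
> (i) If the Boyd indices of $X$ are non-trivial, then $X$ is an ultrasymmetric Orlicz space.
>
> (ii) If $\varphi(t)=t^{1/q}$ on $(0,1]$ for some $1\le q\le\infty$, then $X=L_q$.

### Previous work and what is new

With the Fatou property added in the $K$-monotone case, this is the main result of Astashkin, Maligranda and Tikhomirov [AMT, Theorem 6.1, Corollary 6.2, Remark 6.3]. Theirs is the only earlier proof I know of. It depends on several substantial results, which are replaced here as follows.

| Stage | Proof in [AMT] | This proof |
|---|---|---|
| Using $K$-monotonicity | Tikhomirov's criterion [T], under the Fatou property | One application of (1), in Lemma 1 |
| Finding an exponent $p$ | Krivine's theorem [Kr] | Multiplicativity of $\varphi(nt)/\varphi(t)$, in Lemma 2 |
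| Computing the norm | A real interpolation formula from [AM] and a Hardy operator bound | A pointwise inequality, in Step 1 |
| Orlicz property and ultrasymmetry | Kalton's counting function [Ka] and the characterization theorem of [AM] | A termwise comparison of two series, and Riesz–Thorin, in Steps 2 and 3 |

The new contributions are this direct proof and the removal of the Fatou property. Beyond elementary facts about symmetric spaces, we use only the closed graph theorem and the Riesz–Thorin theorem. The latter is needed in this form: a linear operator bounded on $\ell_1$ and $\ell_\infty$ is bounded on $\ell_p$.

Several of the devices are known.

- Gliding humps and off-diagonal decay appear in Kalton's work on Calderón couples [Ka]. Decomposability as a necessary condition goes back to Cwikel and Nilsson [CN].
- Extracting a diagonal by averaging over signs is classical [LT, Proposition 1.c.8].
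- Lemma 2 follows the idea of Zippin's theorem on perfectly homogeneous bases [Z].
- The iteration and the cut-off at $k^{-2}$ in Step 2 are used for other purposes in [AMT, Theorems 3.8 and 5.3].
- Step 3 proves a special case of Pustylnik's description of ultrasymmetric spaces [P], by the usual retraction method.

## 2. Comparing functions on the level sets of the weight

Let $P_k$ be multiplication by $\chi_{\Omega_k}$. In this section we use only indices $k$ with $|\Omega_k|>0$. For a finite set $B$ of indices, let $D(B)$ be the least constant such that
$$
\Big\|\sum_{k\in B}v_k\Big\|\le D(B)\Big\|\sum_{k\in B}u_k\Big\|
\quad\text{whenever }u_k,v_k\in P_kX,\ \ \|v_k\|\le\|u_k\|.
$$
Since the supports are disjoint, it suffices to test families with $\|v_k\|=\|u_k\|$. For the same reason,
$$
D(B)\le\#B,\qquad D(A\cup B)\le D(A)+D(B).\tag{2}
$$

**Lemma 1.** *If $X$ is $w$-decomposable or $(X,X(w))$ is $K$-monotone, then $\sup_BD(B)<\infty$.*

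*Proof.* In the first case, split $B$ into its even and odd elements and apply the definition to each part.

In the second case, we may assume that $w=2^k$ on $\Omega_k$, since this only renorms $X(w)$. Suppose that $D$ is unbounded. Choose finite sets $B_1,B_2,\dots$ inductively so that $D(B_n)\ge n$, and so that the elements of $B_n$ are congruent modulo $n$ and at distance at least $n$ from all earlier sets. This is possible by (2): deleting $r$ indices lowers $D$ by at most $r$, and some residue class retains at least $1/n$ of what is left. With $J=\bigcup_n B_n$, we have
$$
|j-k|\ge n\qquad(k\in B_n,\ j\in J\setminus\{k\}).\tag{3}
$$
For $k\in J$ choose unit vectors $u_k,v_k\in P_kX$ and numbers $a_k\ge0$ such that, for every $n$,
$$
\Big\|\sum_{k\in B_n}a_ku_k\Big\|=1,\qquad
\Big\|\sum_{k\in B_n}a_kv_k\Big\|\ge\tfrac12D(B_n).
$$

Put
$$
x=\sum_{k\in J}2^{-k/2}u_k,\qquad y=\sum_{k\in J}2^{-k/2}v_k.
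$$
For $z\in P_kX$ we have $K(t,z)=\min(1,2^kt)\|z\|$. So both series converge absolutely in $X+X(w)$. Summing two geometric series of ratio $2^{-1/2}$ gives
$$
K(t,y)\le\sum_{k\in J}\min(2^{-k/2},2^{k/2}t)
\le7\sup_{k\in J}K(t,P_kx)\le7K(t,x).
$$
By (1), $y=Tx$ for some $T$. Let $C$ bound its norms on $X$ and on $X(w)$. These two bounds give $\|P_kTu_j\|\le C\min(1,2^{j-k})$.

Apply $2^{k/2}P_k$, which is bounded from $X+X(w)$ to $X$, to the identity $y=Tx$. We get
$$
v_k=P_kTu_k+r_k,\qquad r_k=\sum_{j\in J\setminus\{k\}}2^{(k-j)/2}P_kTu_j.
$$
For $k\in B_n$, (3) yields
$$
\|r_k\|\le C\sum_{|d|\ge n}2^{-|d|/2}\le7C2^{-n/2}.
$$
Since $r_k\in P_kX$, the definition of $D(B_n)$ gives
$$
\Big\|\sum_{k\in B_n}a_kr_k\Big\|\le7C2^{-n/2}D(B_n).
$$
The diagonal part is an average over independent signs $\epsilon_k=\pm1$:
$$
\sum_{k\in B_n}a_kP_kTu_k
=\mathbb E\,\Big(\sum_{k\in B_n}\epsilon_kP_k\Big)\,T\Big(\sum_{j\in B_n}\epsilon_ja_ju_j\Big).
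$$
Its norm is therefore at most $C$. Hence
$$
\tfrac12D(B_n)\le C+7C2^{-n/2}D(B_n).
$$
This is impossible for large $n$, because $D(B_n)\ge n$. ∎

## 3. The exponent

From now on, assume the hypotheses of the Theorem. Then $0<w_n\le1/n$ for all $n$.

Call $x_1,\dots,x_n\in X$ *admissible* if their supports are disjoint and $|\operatorname{supp}x_k|\le w_k$ for each $k$. Fix distinct level sets $\Omega_j$ of measures $w_1,\dots,w_n$, and replace $x_k$ by an equimeasurable copy supported in the $k$-th of them. This changes neither $\|x_k\|$ nor $\|\sum x_k\|$. So Lemma 1 gives
$$
\Big\|\sum x_k\Big\|\approx\Big\|\sum y_k\Big\|
\quad\text{for admissible families with }\|x_k\|\approx\|y_k\|.\tag{4}
$$

**Lemma 2.** *There is $\theta\in[0,1]$ such that, for all $n$,*
$$
\varphi(zt)\approx z^\theta\varphi(t)\qquad(1\le z\le n,\ \ 0<t\le w_n).\tag{5}
$$
*If $\theta>0$ and $p=1/\theta$, then every admissible family satisfies*
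$$
\Big\|\sum x_k\Big\|\approx\Big(\sum\|x_k\|^p\Big)^{1/p}.\tag{6}
$$

*Proof.* Put $\lambda(n)=\varphi(nw_n)/\varphi(w_n)\in[1,n]$. For $t\le w_n$, the normalized indicators of $n$ disjoint sets of measure $t$ are admissible. Their sum has norm $\varphi(nt)/\varphi(t)$. By (4),
$$
\varphi(nt)/\varphi(t)\approx\lambda(n)\qquad(0<t\le w_n).
$$
Taking $t$ small gives $\lambda(mn)\approx\lambda(m)\lambda(n)$.

Thus $f(j)=\log_2\lambda(2^j)$ satisfies $|f(ij)-if(j)|\le Ci$ for some constant $C$ and all $i,j\ge1$. Therefore
$$
|f(i)/i-f(j)/j|\le C/i+C/j.
$$
So $f(i)/i$ tends to some $\theta\in[0,1]$, and $|f(j)-\theta j|\le C$. This proves (5) when $z$ is a power of $2$. Quasi-concavity gives it for the remaining $z$.

To prove (6), discard the zero terms. By continuity and homogeneity we may assume that the numbers $n_k=\|x_k\|^p$ are positive integers. Put $N=\sum n_k$ and $t=w_N/N$. Take disjoint sets $A_k$ with $|A_k|=n_kt$, and let $y_k=\chi_{A_k}/\varphi(t)$. This family is admissible, since $|A_k|\le w_N\le w_k$. By (5),
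$$
\|y_k\|\approx n_k^{1/p}=\|x_k\|,\qquad\Big\|\sum y_k\Big\|\approx N^{1/p}.
$$
Now (4) gives (6). ∎

## 4. Proof of the Theorem

In case (i), the identity $\sigma_{s/t}\chi_{[0,t]}=\chi_{[0,s]}$ gives
$$
\frac{\varphi(s)}{\varphi(t)}\lesssim\max\big((s/t)^\varepsilon,(s/t)^{1-\varepsilon}\big)\qquad(0<s,t\le1).\tag{7}
$$
Comparison with (5) shows that $\theta\ge\varepsilon$.

In case (ii), (5) shows that $\theta=1/q$. If $q=\infty$, every non-zero indicator has norm $1$, so $X=L_\infty$.

We may therefore assume that $p=1/\theta<\infty$. Fix an integer $L\ge0$ such that $w_k\ge2^{-k-L}$ for all $k\ge1$.

### Step 1. The norm of $X$

For $k\ge1$ and measurable $x$, put
$$
e_k=\frac{\chi_{(2^{-k},\,2^{1-k}]}}{\varphi(2^{-k})},\qquad b_k(x)=\varphi(2^{-k})\,x^*(2^{-k}).
$$
The unit vectors $e_{L+1},\dots,e_{L+n}$ are admissible for every $n$. By (6), $(e_k)$ is equivalent to the unit vector basis of $\ell_p$, as the first $L$ terms affect only the constants. In particular, $\sum a_ke_k$ converges in $X$, to its pointwise sum, for every $a\in\ell_p$.

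Since $x^*$ is non-increasing,
$$
x^*\le\sum_kb_k(x)e_k\le\sigma_2x^*.\tag{8}
$$
Also $\|\sigma_2x^*\|\le2\|x\|$, because $\sigma_2x^*$ is equimeasurable with the sum of two disjoint copies of $x^*\chi_{[0,1/2]}$. Consequently
$$
x\in X\iff b(x)\in\ell_p,\qquad\|x\|\approx\|b(x)\|_p.\tag{9}
$$

If $\varphi(t)=t^{1/p}$, integrating the $p$-th power of (8) gives $\|b(x)\|_p\approx\|x\|_{L_p}$. This proves (ii).

### Step 2. $X$ is an Orlicz space

For all large $k$,
$$
\varphi(z2^{-k})\approx z^{1/p}\varphi(2^{-k})\qquad(1\le z\le k^2).\tag{10}
$$
Indeed, with $n=\lfloor k/2\rfloor$ and $k$ large, we have $z^{1/3}\le n$ and $z2^{-k}\le2^{-n-L}\le w_n$. So we can apply (5) three times with the factor $z^{1/3}$.

Consider the function $u\mapsto1/\varphi(1/u)$ on $[1,\infty)$, extended by $u/\varphi(1)$ on $[0,1]$. It is quasi-concave, and it is unbounded by (7). Its least concave majorant $G$ is therefore an increasing bijection of $[0,\infty)$, with $G(u)\approx1/\varphi(1/u)$ for $u\ge1$. Let $F=G^{-1}$, which is convex, and put
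$$
h_k(c)=\left(\frac{G(2^kc)}{G(2^k)}\right)^p\qquad(c\ge0).
$$
For large $k$ there are three ranges.

- If $k^{-2}\le c\le1$, then $h_k(c)\approx c$, by (10) with $z=1/c$.
- If $c<k^{-2}$, then $h_k(c)\le h_k(k^{-2})\lesssim k^{-2}$.
- If $c>1$, then $h_k(c)>1$.

Since $\sum k^{-2}<\infty$, it follows that for any numbers $c_k\ge0$,
$$
\sum h_k(c_k)<\infty\iff\sum c_k<\infty.
$$

Given $x$, take $c_k=2^{-k}F(x^*(2^{-k}))$. Then $h_k(c_k)\approx b_k(x)^p$. Applying $F$ to (8) and integrating gives
$$
\int F(|x|)\le\sum c_k\le2\int F(|x|).
$$
By (9), $x\in X$ if and only if $\int F(|x|)<\infty$. Since $X$ is a linear space, $X=L_F$ as sets. The norms are equivalent by the closed graph theorem, because convergence in either norm implies convergence in measure.

### Step 3. $X$ is ultrasymmetric

By (7), the kernel
$$
\kappa(s,t)=\frac{\varphi(s)}{\varphi(t)}\min(1,t/s)
$$
satisfies $\kappa(s,t)\lesssim\min(s/t,t/s)^\varepsilon$. Hence
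$$
\sum_k\kappa(t,2^{-k})+\sum_k\kappa(2^{-k},t)\lesssim1\qquad(0<t\le1).\tag{11}
$$

Given a measurable $x$, partition $[0,1]$ according to the size of $|x|$ into sets $E_k$ of measure $2^{-k}$, $k\ge1$, so that almost everywhere
$$
|x|\le x^*(2^{-k})\ \text{ on }E_k,\qquad|x|\ge x^*(2^{-k})\ \text{ on }E_{k+1}.
$$
Define linear maps
$$
R_xa=\sum_ka_k\frac{x\chi_{E_k}}{b_k(x)},\qquad
(S_xf)_k=\frac{\varphi(2^{-k})}{|E_{k+1}|}\int_{E_{k+1}}f\operatorname{sgn}x,
$$
with $0/0=0$. Then $R_xb(x)=x$, and $S_xx\ge b(x)$ coordinatewise. We check four bounds, all uniform in $x$. Below, $A$ is any set of measure $t>0$.

*The map $R_x$ is bounded $\ell_1\to\Lambda$ and $\ell_\infty\to M$.* We have $|R_xa|\le\sum|a_k|\chi_{E_k}/\varphi(2^{-k})$. The first bound follows from the triangle inequality. The second follows from (11), since
$$
\frac{\varphi(t)}t\int_A|R_xa|\le\|a\|_\infty\sum_k\kappa(t,2^{-k}).
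$$

*The map $S_x$ is bounded $M\to\ell_\infty$ and $\Lambda\to\ell_1$.* The first bound follows from $\varphi(2^{-k})\le2\varphi(|E_{k+1}|)$. For the second, put $g=\sum_k2^{k+1}\varphi(2^{-k})\chi_{E_{k+1}}$. By (11),
$$
\int_Ag\le2\varphi(t)\sum_k\kappa(2^{-k},t)\lesssim\varphi(t).
$$
Therefore
$$
\|S_xf\|_1\le\int|f|g=\int_0^\infty\Big(\int_{\{|f|>s\}}g\Big)\,ds\lesssim\|f\|_\Lambda.
$$

These bounds give $\|x\|_M\lesssim\|b(x)\|_\infty$ and $\|b(x)\|_1\lesssim\|x\|_\Lambda$. By (9), $\Lambda\subset X\subset M$ continuously.

Now let $T$ be a linear operator of norm at most $1$ on both $\Lambda$ and $M$. Let $x\in X$ and $y=Tx$. The operator $S_yTR_x$ is bounded on $\ell_1$ and on $\ell_\infty$, hence on $\ell_p$, uniformly in $T$ and $x$. Thus
$$
\|b(y)\|_p\le\|S_yy\|_p=\|S_yTR_x\,b(x)\|_p\lesssim\|b(x)\|_p.
$$
By (9), $Tx\in X$ and $\|Tx\|\lesssim\|x\|$. So $X$ is ultrasymmetric, and (i) is proved. ∎
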